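\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Interior regularity and higher integrability for the Navier--Stokes
equations under a supercritical bound on one velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let one velocity component of a suitable weak solution of the 3-D
Navier--Stokes equations lie in $L^{p,q}_{x,t}$, where $3<p<\infty$,
$3/p+2/q=1+\delta$ and $\delta>0$ is small. Nothing is assumed about the
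other two components. We show that the whole velocity is locally in
$L^{5-O(\sqrt\delta)}$ and the gradient of the vorticity in
$L^{5/3-O(\sqrt\delta)}$. We also prove a regularity criterion at a single
point in terms of this component alone. It bounds the parabolic Hausdorff
dimension of the singular set by $\max\{p,q\}\delta+O(\delta^2)$, which is to
first order the bound known when all three components lie in $L^{p,q}_{x,t}$.

\section{Introduction}

We consider {\it suitable weak solutions} $(u,\pi)$ of the incompressible
Navier--Stokes equations (NS)
\begin{equation}\label{nse}
u_t-\Delta u+(u\cdot\nb)u+\nb\pi=f,\qquad \dv u=0\qquad\text{in }\Om\times I,
\end{equation}
where $\Om$ is a domain in $\R^3$, $I=(t_0,t_1)$ is bounded and
$f\in L^3(\Om\times I)$; see Definition \ref{def}. We write $x=(x_h,x_3)$,
$u=(u_h,u_3)$, $w=\curl u$ and $L^{p,q}=L^q_tL^p_x$. For $z=(x,t)$ let
\[
B_{x,r}=\{y\in\R^3:|y-x|<r\},\qquad Q_{z,r}=B_{x,r}\times(t-r^2,t).
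\]
We call $z\in\Om\times(t_0,t_1]$ {\it regular} if $u$ is bounded in some
$Q_{z,r}$. The other points form the {\it singular set} $\mathcal S$.

The Ladyzhenskaya--Prodi--Serrin condition $u\in L^{p,q}$, $3/p+2/q=1$,
$p>3$, excludes singular points. Without any such condition, Caffarelli, Kohn
and Nirenberg \cite{CKN} proved that $\mathcal S$ has zero one-dimensional
parabolic Hausdorff measure; see \cite{LR24} for a logarithmic improvement.
Gustafson, Kang and Tsai \cite{GKT06,GKT07} showed that $z$ is regular if
\begin{equation}\label{gkt}
\limsup_{r\to0_+}\,r^{-\delta}\norm{u}_{L^{p,q}(Q_{z,r})}\le\epsilon,
\qquad \delta=\frac3p+\frac2q-1\in[0,1].
\end{equation}
By a covering argument, the supercritical assumption $u\in L^{p,q}$ therefore
gives $\dim\mathcal S\le\max\{p,q\}\delta$, where $\dim$ is the parabolic
Hausdorff dimension. Related bounds are in \cite{BW,WW}. Blow-up with a smooth
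force, at a rate exceeding the self-similar one by a power, has recently been
constructed \cite{OA,LR26}. This adds to the interest of supercritical
conditions which limit the size of a singularity.

Neustupa and Penel \cite{NP} began the study of conditions on the single
component $u_3$. After \cite{KZ,CT,ZP} and other works, Chae and Wolf
\cite{CW} proved regularity for $u_3\in L^{p,q}$ with $3/p+2/q<1$. Wang, Wu and
Zhang \cite{WWZ} reached the critical line, with the Lorentz space of indices
$(q,1)$ in time. For critical Sobolev norms see \cite{CZ}. Smallness of $u_3$
in a parabolic cylinder is known to imply regularity when a scaled norm of the
whole solution is under control \cite{KRZ,KN,Yu}. There the threshold comes
from a compactness argument.

The aim of this paper is to cross the critical line with one component, and to
do so without any assumption on $u_h$.

\begin{thm}\label{TH1}
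Let $3<p<\infty$. There are $\delta_0>0$ and $N_0\ge1$, depending only on $p$
and locally uniform in $p$, with the following property. Let
\[
\frac3p+\frac2q=1+\delta,\qquad 0\le\delta\le\delta_0,\qquad
N_0\sqrt\delta<\alpha\le1 .
\]
Let $(u,\pi)$ be a suitable weak solution of (NS) in $\Om\times I$, and let
$\Sigma$ be a compact subset of $\Om\times(t_0,t_1]$.

(i) {\bf (Scaled energy)} If $u_3\in L^{p,q}(\Om\times I)$, there is
$N<\infty$ such that for all $z=(x,t)\in\Sigma$ and all small $r$,
\[
\sup_{t-r^2<s<t}\frac1r\int_{B_{x,r}}|u(y,s)|^2dy
+\frac1r\int_{Q_{z,r}}|\nb u|^2\le Nr^{-\alpha}.
\]

(ii) {\bf (Regularity criterion)} A point $z$ is regular if, for some
$\gamma>N_0\delta^2$,
\begin{equation}\label{crit}
\limsup_{r\to0_+}\,r^{-\delta-\gamma}\norm{u_3}_{L^{p,q}(Q_{z,r})}<\infty .
\end{equation}

(iii) {\bf (Higher integrability)} If $u_3\in L^{p,q}(\Om\times I)$, then
\[
u\in L^{5-\alpha}(\Sigma),\qquad w\in L^{(5-\alpha)/2}(\Sigma),\qquad
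\nb w\in L^{(5-\alpha)/3}(\Sigma).
\]

(iv) {\bf (Blow-up rate)} If $\norm{u_3(t)}_{L^p(\Om)}\le K(t_1-t)^{-1/q}$ on
$I$ for some $K<\infty$, there is $N<\infty$ such that
$|u(x,t)|\le N(t_1-t)^{-1/2-\alpha}$ a.e.\ in $\Sigma$.
\end{thm}

{\it Comments for Theorem \ref{TH1}.}

\begin{enumerate}
\item No smallness is required, and $\delta_0$ does not depend on the
solution. By (iii), for every $s<5$ there is $\sigma<5$ such that
$u_3\in L^\sigma$ implies $u\in L^s_{\rm loc}$. We know of no earlier result in
which a supercritical Lebesgue norm of one component improves the
integrability of the others.

\item Part (ii) is the counterpart of \eqref{gkt} for one component, with a
loss of order $\delta^2$ in the exponent. By H\"older's inequality, its case
$\delta=0$ gives interior regularity when $u_3\in L^{p,\tilde q}$ with
$3/p+2/\tilde q<1$. The local criterion of \cite{CW} loses only a logarithm,
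but it measures $u_3$ on slabs of fixed horizontal size. Condition
\eqref{crit} involves only the cylinders $Q_{z,r}$.

\item For $\delta=0$, part (iv) says that a Type I bound of any size on one
component makes the whole solution Type I up to an arbitrarily small power.

\item We do not settle the one-component Serrin problem, that is, whether
$u_3\in L^{p,q}$ with $\delta=0$ makes $\mathcal S$ empty. Our $\delta_0$ is
small, and we do not know whether the orders $\sqrt\delta$ and $\delta^2$ can
be improved.
\end{enumerate}

\begin{cor}\label{COR}
In the setting of Theorem \ref{TH1}, let $u_3\in L^{p,q}(\Om\times I)$.

(i) $\dim\mathcal S\le\max\{p,q\}\,(\delta+N_0\delta^2)$. In particular, if
$u_3\in L^s(\Om\times I)$ with $s<5$ close to $5$, then
\[
\dim\mathcal S\le 5-s+O\big((5-s)^2\big).
\]

(ii) The local energy inequality \eqref{lei} holds with equality.
\end{cor}

One reason to seek such estimates is pointed out in \cite{GKT07}. Constantin's
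bound $\nb w\in L^{4/3-\epsilon}$ \cite{Co} corresponds to
$\dim\mathcal S\le1$, and better estimates for the vorticity would improve
partial regularity. Theorem \ref{TH1} (iii) raises $4/3$ nearly to the critical
exponent $5/3$, under a supercritical condition on one scalar function.

We now outline the proof. As in \cite{CW}, we estimate the energy in thin
horizontal slabs by means of the one-dimensional backward heat kernel. The flux
into a slab is $(|u|^2+2\pi)u_3$. For $\delta>0$ the scaled size of $u_3$ may
grow like $r^{-\delta}$, so this flux cannot be absorbed directly. The new step
is to show that the energy of a slab of thickness $r$ must be spread over many
cubes of side $r$, which makes the flux small. If the energy were concentrated
in one cube, a pressure-free virial identity would force comparable energy per
unit height in a much larger ball. This is impossible while the scaled energy
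grows like a power of $1/r$. A second step turns slow growth into regularity,
through a criterion whose threshold is polynomial in the scaled energy.

Testing the momentum equation with the gradient of a convex function is a known
device; see Seregin and \v Sver\'ak \cite{SS} and Chae \cite{Ch}, where it
relates the kinetic energy to the pressure. We use a divergence-free variant in
which $u_3$ takes the place of the pressure. The equation for $w_3$ has long
been used in one-component criteria. We combine it with the estimate of
Constantin and Lions \cite{Co,Li} and with the truncations of Boccardo and
Gallou\"et \cite{BG}.

Section 2 fixes the notation and recalls two standard facts. Section 3 contains
the proofs of Theorem \ref{TH1} and Corollary \ref{COR}.

\section{Preliminaries}

The letter $N$ denotes constants that may vary from line to line, and $b'$ is
the exponent conjugate to $b$. Suprema in time are essential suprema. For a
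given point $z=(x,t)$ we use the scaling-invariant functionals
\[
A(r)=\sup_{t-r^2<s<t}\frac1r\int_{B_{x,r}}|u(y,s)|^2dy,\qquad
E(r)=\frac1r\int_{Q_{z,r}}|\nb u|^2,
\]
\[
C(r)=\frac1{r^2}\int_{Q_{z,r}}|u|^3,\qquad
D(r)=\frac1{r^2}\int_{Q_{z,r}}|\pi|^{3/2}.
\]
By interpolation, $C\le N(A+E)^{3/2}$. When $z=(0,0)$ we write $B_r$ and $Q_r$.
In this case we also define, for $\rho\ge2r$ and
$Z_a=B_\rho\cap\{|x_3-a|<r\}$,
\[
S(\rho,r)=\sup_{a\in\R}\frac1r\Big(\sup_{-4r^2<t<0}\int_{Z_a}|u|^2dx
+\int_{-4r^2}^0\int_{Z_a}|\nb u|^2\,dx\,dt\Big),
\]
\[
G(\rho,r)=r^{-3/p}\norm{u_3}_{L^{p,2}(B_\rho\times(-4r^2,0))}.
\]
To {\it rescale by $r$} is to replace $(u,\pi,f)$ by
$(ru,r^2\pi,r^3f)(rx,r^2t)$. This turns $S(\rho,r)$ into $S(\rho/r,1)$, and
likewise for $G$. We always take $\delta_0<3/p$, so that $q>2$. H\"older's
inequality then gives
\begin{equation}\label{Gest}
G(\rho,r)\le2r^{-\delta}\norm{u_3}_{L^{p,q}(Q_\rho)}.
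\end{equation}
For $j\in\mathbb Z$ and $U\subset\Om$ we put
\[
\Lambda_j=\{j\le x_3<j+1\},\qquad
P[U]=\sum_{k,l}(-\Delta)^{-1}\pr_k\pr_l(u_ku_l1_U).
\]
Finally, we fix the exponent
\[
c=\frac{\min\{p-3,2\}}{24p^2}.
\]

\begin{defi}\label{def}
A pair $(u,\pi)$ is a {\bf suitable weak solution} of (NS) in $\Om\times I$ if
\begin{itemize}
\item[(a)] $u\in L^\infty(I;L^2(\Om))\cap L^2(I;H^1(\Om))$ and
$\pi\in L^{3/2}(\Om\times I)$;
\item[(b)] \eqref{nse} holds in distributions;
\item[(c)] for every $0\le\phi\in C_0^\infty(\Om\times(t_0,\infty))$ and
a.e.\ $t\in I$,
\begin{multline}\label{lei}
\int_\Om|u|^2\phi\,(x,t)\,dx+2\int_{t_0}^t\int_\Om|\nb u|^2\phi\\
\le\int_{t_0}^t\int_\Om\Big(|u|^2(\pr_t\phi+\Delta\phi)
+(|u|^2+2\pi)u\cdot\nb\phi+2f\cdot u\,\phi\Big).
\end{multline}
\end{itemize}
\end{defi}

Since $\dv u=0$, a gradient can be moved between the pressure and the force
without affecting (b) or (c). The Helmholtz projection is bounded on
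$L^3(\R^3)$, so we assume from now on that $\dv f=0$. Then $\pi-P[U]$ is
harmonic in $x$ in any ball $U\subset\Om$.

The pressure obeys $D(r)\le N(\rho/r)^2C(\rho)+N(r/\rho)D(\rho)$ for
$0<2r\le\rho$; see \cite[Lemma 3.4]{GKT07}. Iterating this with a small fixed
ratio $r/\rho$ gives the following, for $-2\le\sigma\le1/2$ and $r_*>0$:
\begin{equation}\label{Dit}
D(1)\le K,\quad C(r)\le Kr^\sigma\ \text{ on }[r_*,1]
\quad\Longrightarrow\quad D(r)\le NKr^\sigma\ \text{ on }[r_*,1].
\end{equation}

We also need the basic criterion of \cite{CKN}, in the form given in
\cite[Theorem 14.4]{Le}.

\begin{thm}\label{ckn}
There are absolute constants $\epsilon_0>0$ and $N$ such that any suitable weak
solution in $Q_{z,r}$ with
$C(r)+D(r)+r^4\int_{Q_{z,r}}|f|^3\le\epsilon_0$ satisfies $|u|\le N/r$ a.e.\ in
$Q_{z,r/2}$.
\end{thm}

\section{Local interior regularity}

Throughout this section $(u,\pi)$ is a suitable weak solution in the region
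considered. Fix $0\le\eta\in C_0^\infty(-1,0)$ with $\int\eta=1$, and let
$\eta_\tau(t)=\tau^{-1}\eta(t/\tau)$. We begin with the virial estimate. Up to
terms containing $u_3$ or $f$, it bounds the energy in a fixed ball by the
scaled energy in a large ball, with a constant independent of the large radius.

\begin{lemm}\label{virial}
Let $R\ge3$ and $0<\tau\le1$. Suppose $\int_{B_{5R}}|u|^2dx\le K^2R$ for a.e.\
$t\in(-\tau,0)$. Then
\begin{multline*}
\int\eta_\tau\int_{B_3}|u|^2\,dx\,dt\le NK^2\\
+\frac N\tau\int_{-\tau}^0\Big[\Big(KR^{1/2}+\frac{R^{5/2}}\tau\Big)
\norm{u_3}_{L^2(B_{5R})}+R^{3/2}\norm{f}_{L^2(B_{5R})}\Big]dt .
\end{multline*}
\end{lemm}

\begin{proof}
Take $\chi\in C_0^\infty(-4,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,3]$.
Set
\[
\psi(x_h)=(1+|x_h|^2)^{1/2}\chi(3|x_h|/R),\qquad
g(x_3)=\int_{x_3/R}^{x_3}\chi(s)\,ds,
\]
\[
\varphi=(g'\nb_h\psi,\,-g\Delta_h\psi)=\nb(g'\psi)-\Delta(g\psi)\,e_3 .
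\]
The function $g$ vanishes for $|x_3|\ge4R$. Thus $\varphi$ is smooth,
divergence free and supported in $B_{5R}$. We have $|\psi|\le NR$. The function
$g$, and the derivatives of $g$ and $\psi$ of each positive order, are bounded
independently of $R$. In particular $|\varphi|+|\nb\varphi|\le N$.

Testing \eqref{nse} with $\eta_\tau\varphi$ removes the pressure. By the second
formula for $\varphi$ and $\dv u=0$, the result is
\begin{equation}\label{vid}
\iint\eta_\tau\,u\otimes u:\nb\varphi
=\iint u_3\big(\eta_\tau'\Delta(g\psi)+\eta_\tau\Delta^2(g\psi)\big)
-\iint\eta_\tau f\cdot\varphi .
\end{equation}
The $L^2$ norms of $\Delta(g\psi)$ and $\Delta^2(g\psi)$ are at most
$NR^{5/2}$, and that of $\varphi$ is at most $NR^{3/2}$.

For $|x_h|\le R$ we have
$(1+|x_h|^2)^{-3/2}\,{\rm Id}\le\nb_h^2\psi\le{\rm Id}$. For $|x_h|\ge R$ we
have $|\nb_h^2\psi|\le N/R$. Since $g'=\chi(x_3)-R^{-1}\chi(x_3/R)$, it follows
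that
\[
g'\nb_h^2\psi\ge\big(10^{-3/2}1_{B_3}-N/R\big)\,{\rm Id}.
\]
Apart from $g'\nb_h^2\psi(u_h,u_h)$, every term of $u\otimes u:\nb\varphi$
contains $u_3$. Hence
\[
\int u\otimes u:\nb\varphi\,dx\ge10^{-3/2}\int_{B_3}|u|^2
-\frac NR\int_{B_{5R}}|u|^2-N\int_{B_{5R}}|u||u_3| .
\]
Inserting this in \eqref{vid} and using the Cauchy--Schwarz inequality proves
the lemma.
\end{proof}

\begin{lemm}\label{pres}
Let $1<b<\infty$, and let $J\ge1$ be an integer. Suppose that, at a given time,
$\int_{U\cap\Lambda_l}|u|^2\le M^2$ for all $l$. Then for all $j$,
\[
\norm{P[U]}_{L^b(\Lambda_j)}\le
N\sum_{|l-j|\le J}\norm{|u|^2}_{L^b(U\cap\Lambda_l)}+NM^2J^{-2/b'}.
\]
\end{lemm}

\begin{proof}
The layers with $|l-j|\le J$ are handled by the Calder\'on--Zygmund theorem. If
$|l-j|>J$ and $y\in\Lambda_l$, the function $|x-y|^{-3}$ has
$L^b(\Lambda_j)$ norm at most $N|l-j|^{-3+2/b}=N|l-j|^{-1-2/b'}$. Apply
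Minkowski's inequality and sum over $l$.
\end{proof}

The next lemma is the main step. It allows $u_3$ to be large, and yet the
constant in its conclusion is absolute.

\begin{lemm}\label{step}
There is an absolute constant $N_1$ with the following property. Let
$0<\beta_*\le\beta\le1/2$, $0<\theta\le1/4$ and $K\ge1$. Let $M$ be large in
terms of $p,\beta_*,\theta,K$, and put $L=M^{3/2}$. Suppose that, on the time
interval $(-4,0)$,
\begin{itemize}
\item[(a)] $S(L,1)\le M^2$;
\item[(b)] $\int_{B_{y,R}\cap B_L}|u|^2dx\le KM^2R^{1-2\beta}$ for all
$y\in\R^3$, $R\ge1$ and a.e.\ $t$;
\item[(c)] $G(L,1)\le KM^{c\beta}$;
\item[(d)] $f$ and $\nb(\pi-P[B_L])$ have norm at most $K$ in
$L^{2,1}(B_{7L/8}\times(-4,0))$.
\end{itemize}
Then $S(L/4,\theta)\le N_1M^2$.
\end{lemm}

\begin{proof}
Here $N$ may depend on $p,\theta,K$. Let $\Om_i=B_{(1-i/8)L}$. For $i=1,3$ put
\[
\pi_i=P[\Om_i],\qquad F_i=f-\nb(\pi-\pi_i).
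\]
In $\Om_{i+1}$ we have, by (a),
\[
|\nb P[B_L\setminus\Om_i]|\le NL^{-4}\int_{B_L}|u|^2\le NM^2L^{-3}.
\]
Since $M^2L^{-3/2}\le1$, this and (d) give
$\norm{F_i}_{L^{2,1}(\Om_{i+1}\times(-4,0))}\le N$. The inequality \eqref{lei}
holds in $\Om_{i+1}$ with pressure $\pi_i$ and force $F_i$.

\medskip
{\it Step 1. Cubic terms.} Divide each layer $\Lambda_j$ into unit lattice
cubes. Let $\mu_j(t)$ be the largest value of $\norm{u(t)}_{L^2(T)}$ over the
cubes $T\subset\Lambda_j$ which meet $\Om_3$, and zero if there are none. Let
$H_j(t)=\norm{u(t)}_{H^1(B_L\cap\Lambda_j)}$. By (a), $\mu_j\le M$ and
$\int_{-4}^0H_j^2\,dt\le5M^2$.

Let $2\le a\le3$ and $b=3(a-2)/2$. On each cube,
$\norm{u}_{L^a}^a\le N\norm{u}_{L^2}^{a-b}\norm{u}_{H^1}^b$. We write
$a-b=(a-2)+(2-b)$, sum over the cubes and use H\"older's inequality. This gives
\begin{equation}\label{interp}
\int_{\Om_3\cap\Lambda_j}|u|^a\,dx\le N\mu_j^{a-2}M^{2-b}H_j^b .
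\end{equation}
The same bound holds on $\Om_1\cap\Lambda_j$ with $M$ in place of $\mu_j$.
Taking $a=3$, and using Lemma \ref{pres} with exponent $3/2$ and $J=1$, we get
\begin{equation}\label{cubic}
\int_{-4}^0\int_{\Om_1\cap\Lambda_j}
\big(|u|^3+|\pi_1|^{3/2}+|\pi_3|^{3/2}\big)\le NM^3 .
\end{equation}

{\it Step 2. The energy does not concentrate.} We claim that for every $j$,
\begin{equation}\label{nonconc}
\int_{-1}^0\mu_j^2\,dt\le NM^{2-\beta/6}.
\end{equation}
Put $R=M^{1/12}$, $\tau=1/(MR)$ and
\[
Y_j(t)=\sum_{|l-j|\le3}\int_{\Om_2\cap\Lambda_l}
\big(|u|^2+|u|^3+|\pi_1|^{3/2}+|F_1||u|\big)dx .
\]
By (a) and \eqref{cubic}, $\int_{-4}^0Y_j\,dt\le NM^3$.

Let $T\subset\Lambda_j$ be a cube which meets $\Om_3$, and let $y$ be its
center. For large $M$ we have $B_{y,5R}\subset\Om_2$. Use \eqref{lei} with a
spatial cut-off equal to $1$ on $T$ and supported in $B_{y,3}$, multiplied by
approximations of a step function of time. For a.e.\ $s<t$ we obtain
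\[
\int_T|u(t)|^2\le\int_{B_{y,3}}|u(s)|^2+N\int_s^tY_j .
\]
Average this in $s$ with the weight $\eta_\tau(s-t)$, and apply Lemma
\ref{virial} at the point $(y,t)$. By (b), the number $K^2$ in that lemma can
be taken to be $NM^2R^{-2\beta}$. Also
$\norm{u_3}_{L^2(B_{y,5R})}\le NR^{3/2}\norm{u_3}_{L^p(B_L)}$. The resulting
bound does not depend on $T$. Hence for a.e.\ $t\in(-1,0)$,
\[
\mu_j(t)^2\le NM^2R^{-2\beta}+\frac N\tau\int_{t-\tau}^t
\Big(\tau Y_j+MR^5\norm{u_3}_{L^p(B_L)}+R^{3/2}\norm{f}_{L^2(\Om_1)}\Big)ds .
\]
Integrating in $t$ and using (c) and (d), we find
\[
\int_{-1}^0\mu_j^2\,dt\le N\big(M^2R^{-2\beta}+M^2R^{-1}+M^{1+c\beta}R^5\big).
\]
Since $c\beta\le1/2$, the last term is at most $M^2R^{-1}$. Since
$2\beta\le1$, \eqref{nonconc} follows.

\medskip
{\it Step 3. The vertical flux.} For $a=2p'$, inequality \eqref{interp} reads
\[
\norm{|u|^2}_{L^{p'}(\Om_3\cap\Lambda_j)}\le N\mu_j^{2/p}M^{2-5/p}H_j^{3/p}.
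\]
By H\"older's inequality in time,
\[
\int_{-1}^0\norm{|u|^2}_{L^{p'}(\Om_3\cap\Lambda_j)}^2dt
\le NM^4\Big(\int_{-1}^0\big(\mu_j/M\big)^{\frac4{p-3}}dt\Big)^{\frac{p-3}p}.
\]
We estimate the last integral by \eqref{nonconc}, using $\mu_j\le M$ if
$p\le5$ and Jensen's inequality if $p>5$. The right side is then at most
\[
NM^4\big(M^{-\beta/6}\big)^{\min\{p-3,2\}/p}=NM^{4-4pc\beta}.
\]
Next apply Lemma \ref{pres} with exponent $p'$ and
$J=\lceil M^{pc\beta}\rceil$. It gives
\[
\norm{\pi_3}_{L^{p',2}(\Lambda_j\times(-1,0))}
\le NJM^{2-2pc\beta}+NM^2J^{-2/p}\le NM^{2-2c\beta}.
\]
Combining these two bounds with (c), we arrive at
\begin{equation}\label{flux}
\int_{-1}^0\int_{\Om_3\cap\Lambda_j}(|u|^2+|\pi_3|)\,|u_3|\le NM^{2-c\beta}.
\end{equation}

{\it Step 4. The energy in a thinner slab.} Fix a height $a\in\R$ and let
\[
\Phi(x_3,t)=\frac{\zeta(x_3-a,t)}{(\theta^2-t)^{1/2}}
\exp\Big(-\frac{(x_3-a)^2}{4(\theta^2-t)}\Big).
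\]
Here $\zeta(s,t)$ is a fixed cut-off which equals $1$ for $|s|\le1/2$,
$t\ge-1/4$, and vanishes if $|s|\ge1$ or $t\le-1$. For $t\le0$, the function
$(\pr_t+\pr_3^2)\Phi$ is bounded by an absolute constant, and
$|\Phi|+|\pr_3\Phi|\le N$. Moreover $\Phi\ge1/(3\theta)$ when
$|x_3-a|<\theta$ and $-4\theta^2<t<0$.

Take $0\le\xi\le1$ in $C_0^\infty(\Om_4)$, with $\xi=1$ on $B_{L/4}$ and
$|\nb\xi|+|\nb^2\xi|\le N/L$. Use $\phi=\Phi\xi$ in \eqref{lei}, with pressure
$\pi_3$ and force $F_3$. The term $|u|^2\xi(\pr_t+\pr_3^2)\Phi$ contributes at
most an absolute constant times $M^2$. The terms with a derivative of $\xi$
contribute at most $NM^3/L$, by \eqref{cubic}. The force contributes at most
$NM$. What remains is $(|u|^2+2\pi_3)u_3\,\xi\,\pr_3\Phi$, which is controlled
by \eqref{flux}. Thus, for an absolute constant $N_1$,
\[
S(L/4,\theta)\le\tfrac12N_1M^2+N\big(M^{3/2}+M^{2-c\beta_*}\big).
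\]
For large $M$ this proves the lemma.
\end{proof}

We now iterate. After a translation and a rescaling, we may assume that the
point under study is $(0,0)$ and that $Q_2\subset\Om\times I$. Fix $E_0\ge1$
such that
\[
\norm{u}_{L^{2,\infty}(Q_2)}^2+\norm{\nb u}_{L^2(Q_2)}^2
+\norm{\pi}_{L^{3/2}(Q_2)}+\norm{f}_{L^3(Q_2)}\le E_0 .
\]
The same scaling factor and the same $E_0$ serve for all points of $\Sigma$.

\begin{lemm}\label{iter}
Given $0<\beta_*\le1/2$ and $K\ge1$, there are $\theta,r_0\in(0,1)$, depending
only on $p,\beta_*,K,E_0$, with the following property. Let
$1/2\ge\beta_0\ge\beta_1\ge\dots\ge\beta_*$, and define
\[
r_k=\theta^kr_0,\qquad M_0=(E_0/r_0)^{1/2},\qquad
M_{k+1}=\theta^{-\beta_k}M_k,\qquad \rho_k=r_kM_k^{3/2}.
\]
If
\begin{equation}\label{Gk}
G(\rho_k,r_k)\le KM_k^{c\beta_k}\qquad\text{for all }k\ge0,
\end{equation}
then $S(\rho_k,r_k)\le M_k^2$ for all $k\ge0$. In particular,
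$A(r)+E(r)\le M_k^2/\theta$ for $r_{k+1}\le r\le r_k$.
\end{lemm}

\begin{proof}
Choose $\theta\le4^{-4}$ with $\theta^{-2\beta_*}\ge N_1$. Then
$\rho_{k+1}\le\theta^{1/4}\rho_k\le\rho_k/4$. For small $r_0$ we also have
$\rho_0\le1$ and $\rho_{k+1}\ge r_k$ for all $k$. The constants $N$ below do
not depend on $r_0$ or $k$.

The case $k=0$ follows from the definition of $M_0$. Assume the bound up to
index $k$. We check that the solution rescaled by $r_k$ satisfies the
hypotheses of Lemma \ref{step}, with $M=M_k$ and $\beta=\beta_k$. Conditions
(a) and (c) are immediate.

For (b), let $B$ be a ball of radius $s\ge r_k$, and let $-4r_k^2<t<0$. Since
the exponents are nonincreasing, $M_j\le M_k(r_k/r_j)^\beta$ for $j\le k$. If
$s<r_0$, choose $j\le k$ with $r_j\le s<r_j/\theta$, and cover $B$ by $Ns/r_j$
slabs of width $2r_j$. This gives
\[
\frac1s\int_{B\cap B_{\rho_k}}|u|^2\le NM_j^2\le NM_k^2(r_k/s)^{2\beta}.
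\]
If $s\ge r_0$, the left side is at most
$M_0^2r_0/s\le M_0^2(r_0/s)^{2\beta}\le M_k^2(r_k/s)^{2\beta}$. This proves
(b).

For (d), write $\pi-P[B_{\rho_k}]=h+P[B_2\setminus B_{\rho_k}]$, where
$h=\pi-P[B_2]$ is harmonic in $B_2$. Both $f$ and $\nb h$ are bounded by $N$ in
$L^{2,3/2}(Q_1)$. After rescaling, their norms in (d) are therefore at most
$Nr_k^{1/6}$. For the other term we use
\begin{equation}\label{ball}
\int_{B_s}|u|^2\le NsM_k^2\qquad(\rho_k\le s\le2,\ -4r_k^2<t<0).
\end{equation}
If $s>\rho_0$, this holds because $E_0=r_0M_0^2$. Otherwise
$r_j\le\rho_{j+1}<s\le\rho_j$ for some $j\le k$, and we cover $B_s$ by slabs of
width $2r_j$ as before. In the rescaled variables, \eqref{ball} shows that the
gradient of this term is bounded in $B_{7L/8}$ by
\[
N\int_{L<|y|<2/r_k}|u|^2|y|^{-4}\,dy\le NM^2L^{-3}.
\]
Its norm in (d) is at most $NM^2L^{-3/2}\le N$.

Finally, $M_k\ge M_0$ is as large as we wish if $r_0$ is small. Lemma
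\ref{step} now gives $S(\rho_{k+1},r_{k+1})\le N_1M_k^2\le M_{k+1}^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{TH1} (i)}]
We use only that, uniformly over the points of $\Sigma$,
\begin{equation}\label{H}
G(\rho,r)\le Kr^{-\delta}\qquad(2r\le\rho\le1).
\end{equation}
This follows from \eqref{Gest}. Let $0<\beta\le1/2$ satisfy
$c\beta^2\ge\delta$, and take $\beta_k=\beta_*=\beta$ in Lemma \ref{iter}. Then
$M_k=M_0(r_0/r_k)^\beta\ge r_k^{-\beta}$. So $r_k^{-\delta}\le M_k^{c\beta}$,
and \eqref{Gk} holds. The lemma and \eqref{Dit} yield
\begin{equation}\label{growth}
A(r)+E(r)\le Nr^{-2\beta},\qquad D(r)\le Nr^{-3\beta}\qquad(0<r\le1),
\end{equation}
uniformly over the points of $\Sigma$. If $N_0\ge2/\sqrt c$, we may take
$\beta=\alpha/2$.
\end{proof}

To pass from \eqref{growth} to regularity, we need to know how small $u_3$ must
be in terms of the scaled energy. The following estimate will be applied to the
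components of the vorticity.

\begin{lemm}\label{L1}
Let $\zeta\in L^2(Q_1)$ solve
\[
\pr_t\zeta+\dv(u\zeta)-\Delta\zeta=g+\dv F,\qquad g\in L^1(Q_1),\quad
F\in L^2(Q_1).
\]
For $\la\ge0$ and $1/2\le\rho'<\rho\le1$ put $\zeta_\la=(|\zeta|-\la)_+$ and
\[
X_\la=\int_{Q_\rho}\big((1+|u|)\zeta_\la+|g|\big)+\norm{F}_{L^2(Q_\rho)} .
\]
Then for $1<b<4/3$, with $N$ depending only on $b$ and $\rho-\rho'$,
\begin{equation}\label{L1est}
\norm{\zeta_\la}_{L^{3/2}(Q_{\rho'})}\le NX_\la,\qquad
\int_{Q_{\rho'}}|\nb\zeta|^b\le
N\big(1+X_0^2+\norm{\zeta}_{L^2(Q_\rho)}^2\big).
\end{equation}
\end{lemm}

\begin{proof}
Mollify the equation in $x$. Since $\nb u$ and $\zeta$ are in $L^2$, the
commutator with $u\cdot\nb$ tends to zero in $L^1_tL^1_{x,\rm loc}$
\cite[Lemma II.1]{DL}, and it can be included in $g$. So it suffices to prove
\eqref{L1est} when $\zeta$ is smooth in $x$.

For $k>0$ let $T_k=\min\{\zeta_\la,k\}$. Let $\Psi$ be the even convex $C^1$
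function with $\Psi(0)=0$ and $\Psi''(s)=1_{\{\la<|s|<\la+k\}}$. Then
$|\Psi'|\le k$ and $T_k^2/2\le\Psi(\zeta)\le k\zeta_\la$. Let $\chi$ be a
cut-off which equals $1$ on $Q_{\rho'}$ and vanishes near the parabolic boundary
of $Q_\rho$. Multiply the equation by $\chi^2\Psi'(\zeta)$, integrate by parts
and use $\dv u=0$. We obtain
\[
\sup_t\int\chi^2T_k^2\,dx+\iint\chi^2|\nb T_k|^2
\le NkX_\la+N\norm{F}_{L^2(Q_\rho)}^2 .
\]
For $k\ge X_\la$ the right side is at most $NkX_\la$. So is
$\iint|\nb\chi|^2T_k^2$. The parabolic Sobolev inequality gives
$\norm{\chi T_k}_{L^{10/3}}^2\le NkX_\la$, and hence
\[
|\{\zeta_\la>k\}\cap Q_{\rho'}|\le N(X_\la/k)^{5/3}\qquad(k\ge X_\la).
\]
This implies the first estimate. For the second, take $\la=0$ and
$k=\ell^{2/3}\ge\max\{1,X_0\}$. Then
\[
|\{|\nb\zeta|>\ell\}\cap Q_{\rho'}|
\le\frac{NkX_0}{\ell^2}+\frac{\norm{\zeta}_{L^2}^2}{k^2}
\le N\big(X_0+\norm{\zeta}_{L^2}^2\big)\ell^{-4/3}.
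\]
We integrate against $\ell^{b-1}d\ell$, using the trivial bound $|Q_{\rho'}|$
for smaller $\ell$.
\end{proof}

\begin{lemm}\label{poly}
If $\delta_0$ is small, there is $n=n(p)\ge1$ with the following property.
Suppose $M\ge2$ and
\[
A(1)+E(1)\le M^2,\quad D(1)\le M^3,\quad
\norm{u_3}_{L^{p,q}(Q_1)}\le M^{-n},\quad\norm{f}_{L^3(Q_1)}\le M^{-n}.
\]
Then $|u|\le M^n$ a.e.\ in $Q_{1/8}$.
\end{lemm}

\begin{proof}
Put $\la=M^{n/560}$. In this proof $N$ does not depend on $n$ or $M$. Since
$M\ge2$, constants can be absorbed in powers $M^N$.

\medskip
{\it Step 1. $\nb u_3$ is small.} We have
$\norm{u}_{L^{p_0,q_0}(Q_1)}\le NM$ whenever $3/p_0+2/q_0=3/2$ and
$2\le q_0\le\infty$. Given $\vartheta$, determine $s,p_0,q_0$ from this
relation and
\[
\frac1s=\frac\vartheta p+\frac{1-\vartheta}{p_0}
=\frac\vartheta q+\frac{1-\vartheta}{q_0}.
\]
Then $5/s=\vartheta(1+\delta)+\frac32(1-\vartheta)$. For $\vartheta=1/2$ and
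$\delta=0$ we get $s=4$ and $q_0=2p/3\in(2,\infty)$. Fix $\vartheta$ slightly
above $1/2$, and then $\delta_0$ small. Then $q_0\in(2,\infty)$, and $s-4$ has
a positive lower bound, locally uniformly in $p$. By interpolation,
\[
\norm{u_3}_{L^s(Q_1)}\le M^NM^{-n/2}=M^N\la^{-280}.
\]
Each component of the vorticity satisfies
\begin{equation}\label{vort}
\pr_tw_i+\dv(uw_i)-\Delta w_i=w\cdot\nb u_i+(\curl f)_i .
\end{equation}
Since $s'<4/3$, Lemma \ref{L1} gives
$\norm{\nb w}_{L^{s'}(Q_{7/8})}\le M^N$. Multiply $-\Delta u_3=(\curl w)_3$ by
$u_3$ and a spatial cut-off, and integrate. This yields
\begin{equation}\label{du3}
\norm{\nb u_3}_{L^2(Q_{3/4})}\le M^N\la^{-140}.
\end{equation}

{\it Step 2. $w_3$ is bounded up to a small error.} Let
\[
T(\rho)=\norm{(|w_3|-\la)_+}_{L^{10/7}(Q_\rho)}.
\]
Apply Lemma \ref{L1} to \eqref{vort} with $i=3$ and $\rho\le3/4$. By
\eqref{du3} and $\norm{u}_{L^{10/3}}\le NM$, we have
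$X_\la\le M^N(T(\rho)+\la^{-140})$. The set $\{|w_3|>\la\}$ has measure at most
$M^N\la^{-2}$, and $\frac7{10}-\frac23=\frac1{30}$. So the first estimate in
\eqref{L1est} and H\"older's inequality give
\[
T(\rho')\le M^N\la^{-1/15}\big(T(\rho)+\la^{-140}\big).
\]
We start from $T(3/4)\le M^N$ and use this $15\cdot140$ times, with equally
spaced radii. The result is
\begin{equation}\label{w3}
T(5/8)\le M^N\la^{-140}.
\end{equation}

{\it Step 3. Decomposition of the velocity.} We claim that in $Q_{1/4}$,
\begin{equation}\label{dec}
|u|\le U+V,\qquad U,V\ge0,\qquad\norm{U}_{L^6}\le M^N\la,\qquad
\norm{V}_{L^1}\le M^N\la^{-140}.
\end{equation}
The component $u_3$ can be put in $V$. Let $\Gamma$ be the fundamental solution
of $\Delta_h$ in $\R^2$, cut off smoothly so that it is supported in
$|x_h|<1/20$. Then $\Delta_h\Gamma$ is the Dirac mass minus a smooth function
$\kappa$. With $*$ denoting convolution in $x_h$, and
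$\nb_h^\perp=(-\pr_2,\pr_1)$,
\[
u_h=v-\nb_h\Gamma*\pr_3u_3+\nb_h^\perp\Gamma*w_3,\qquad v=\kappa*u_h .
\]
Since $\nb_h\Gamma\in L^1(\R^2)$, the last two terms have the form required in
\eqref{dec}, by \eqref{du3} and \eqref{w3}.

To treat $v$, fix $|x_h|<1/4$ and regard $v$ as a function of $(x_3,t)$, for
$|x_3|<3/8$ and $-9/64<t<0$. By \eqref{nse},
$(\pr_t-\pr_3^2)v=g_1+\pr_3g_2$, where
\[
g_1=\kappa*\big(\Delta_hu_h-\dv_h(u_h\otimes u_h)-\nb_h\pi+f_h\big),\qquad
g_2=-\kappa*(u_3u_h).
\]
The horizontal derivatives can be moved onto $\kappa$. Thus, uniformly in
$x_h$,
\[
\norm{v}_{L^3}+\norm{g_1}_{L^{3/2}}\le M^N,\qquad
\norm{g_2}_{L^1}\le M^N\la^{-280}.
\]
Take a cut-off $\chi(x_3,t)$ which equals $1$ for $|x_3|\le1/4$, $t\ge-1/16$,
and vanishes near the parabolic boundary of this rectangle. Then
\[
(\pr_t-\pr_3^2)(\chi v)=\big[\chi g_1+(\pr_t\chi+\pr_3^2\chi)v
-2\pr_3(v\,\pr_3\chi)\big]+\big[\pr_3(\chi g_2)-g_2\,\pr_3\chi\big].
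\]
On $\R\times(0,1)$, the one-dimensional heat kernel lies in $L^1\cap L^2$, and
its spatial derivative lies in $L^1\cap L^{6/5}$. By Young's inequality, the
first bracket contributes at most $M^N$ in $L^6$. The second contributes at most
$M^N\la^{-280}$ in $L^1$. This proves \eqref{dec}.

\medskip
{\it Step 4. Conclusion.} Replacing $V$ by $\min\{V,|u|\}$, we have
\[
\int V^3\le\Big(\int V\Big)^{1/7}\Big(\int|u|^{10/3}\Big)^{6/7}
\le M^N\la^{-20}.
\]
Hence at every point $z\in\overline{Q_{1/8}}$, for $\la^{-8}\le r\le1/8$,
\[
C(r)\le M^N\big(\la^3r^{1/2}+\la^{-20}r^{-2}\big)\le M^N\la^3r^{1/2}.
\]
By \eqref{Dit}, started at the radius $1/8$, $D(r)$ obeys a bound of the same
form. For $r=\la^{-8}$ we get $C(r)+D(r)\le M^N/\la$. If $n$ is large, Theorem
\ref{ckn} applies at all these points. It gives $|u|\le N\la^8\le M^n$ in
$Q_{1/8}$.
\end{proof}

We shall use Lemma \ref{poly} as follows. Suppose that \eqref{growth} holds at
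$z$, with $2n\beta\le1$. Rescale by $r$ and take $M=r^{-2\beta}$. The rescaled
force has $L^3$ norm at most $Nr^{4/3}$. So for all small $r$,
\begin{equation}\label{use}
\norm{u_3}_{L^{p,q}(Q_{z,r})}\le r^{\delta+2n\beta}
\quad\Longrightarrow\quad
|u|\le r^{-1-2n\beta}\ \text{ a.e.\ in }Q_{z,r/8}.
\end{equation}
The bound on $r$ is uniform in $z$ whenever \eqref{growth} is.

\begin{proof}[{\bf Proof of Theorem \ref{TH1} (ii)}]
We normalize as before, so that $z=(0,0)$ and
$\norm{u_3}_{L^{p,q}(Q_\rho)}\le\frac K2\rho^{\delta+\gamma}$ for $\rho\le1$.
Put
\[
\beta=\frac{3(\delta+\gamma)}{2c}.
\]
Let $N_0\ge9/c$ and $N_0\delta_0<1$. After decreasing $\gamma$ we may assume
\[
\beta\le1/2,\qquad c\beta^2<\gamma\le1 .
\]
Indeed, if $\delta>0$ we take $N_0\delta^2<\gamma\le\delta$, and if $\delta=0$
we take $\gamma<c/3$.

Let $\beta_*=\min\{\beta,\gamma/(4n)\}$, and take $\theta,r_0$ from Lemma
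\ref{iter}. Set $\beta_k=\beta$ for $k<k_0$ and $\beta_k=\beta_*$ for
$k\ge k_0$, with $k_0$ to be chosen. By \eqref{Gest},
\[
G(\rho_k,r_k)\le Kr_k^{-\delta}\rho_k^{\delta+\gamma}
=Kr_k^\gamma M_k^{c\beta}.
\]
This gives \eqref{Gk} for $k<k_0$. For any choice of $k_0$ we have
$M_k\le M_0r_k^{-\beta}$, and so
\[
r_k^\gamma M_k^{c\beta}\le M_0^{c\beta}r_k^{\gamma-c\beta^2}.
\]
Choose $k_0$ so that the right side is at most $1$ for $k\ge k_0$. Then
\eqref{Gk} holds for all $k$. Since $M_k\le Nr_k^{-\beta_*}$, Lemma \ref{iter}
and \eqref{Dit} give \eqref{growth} at $z$ with $\beta_*$ in place of $\beta$.
As $2n\beta_*\le\gamma/2$, the hypothesis of \eqref{use} holds for this
exponent and small $r$. Therefore $z$ is regular.
\end{proof}

In the remaining two parts we take $\beta=\alpha/N_2$, where $N_2\ge2n$ is a
large constant depending only on $p$. We require $N_0\ge N_2/\sqrt c$. Then
$\delta\le c\beta^2\le\beta$ and $2n\beta\le1$. So under \eqref{H}, both
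\eqref{growth} and \eqref{use} hold uniformly on compact subsets of
$\Om\times(t_0,t_1]$.

\begin{proof}[{\bf Proof of Theorem \ref{TH1} (iii)}]
Let $m=\max\{p,q\}$, which is bounded in terms of $p$. If the cylinders
$Q^i\subset\Om\times I$ have bounded overlap, Minkowski's inequality gives
\begin{equation}\label{add}
\sum_i\norm{u_3}_{L^{p,q}(Q^i)}^m
\le\Big\|\,|u_3|\Big(\sum_i1_{Q^i}\Big)^{1/m}\Big\|_{L^{p,q}}^m
\le N\norm{u_3}_{L^{p,q}(\Om\times I)}^m .
\end{equation}
For small $r$, cover $\Sigma$ up to a null set by cylinders $Q_{z_i,r/8}$. We
take the $z_i$ on a parabolic lattice, in a fixed compact subset of
$\Om\times(t_0,t_1]$, so that the $Q_{z_i,r}$ have bounded overlap. By
\eqref{add}, the hypothesis of \eqref{use} fails for at most
$Nr^{-m(\delta+2n\beta)}$ of them. Hence
\[
\big|\Sigma\cap\{|u|>r^{-1-2n\beta}\}\big|\le Nr^{5-m(\delta+2n\beta)}.
\]
Thus $u\in L^s(\Sigma)$ for every $s<(5-m(\delta+2n\beta))/(1+2n\beta)$. If
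$N_2$ is large, this includes $s=5-\alpha$.

The vorticity equation can be written in the two forms
\[
(\pr_t-\Delta)w=\curl f-\curl\dv(u\otimes u)=\curl(f+u\times w).
\]
We apply the interior $L^b$ estimates for the heat equation. The first form
gives $w\in L^{s/2}$ locally, since $u\otimes u$ and $f$ are locally in
$L^{s/2}$. Then $u\times w$ is locally in $L^{s/3}$, and the second form gives
$\nb w\in L^{s/3}$ locally.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{TH1} (iv)}]
We may assume $K\ge1$. Since $q>2$, the integral of $(t_1-t)^{-2/q}$ over any
subinterval of $I$ of length $4r^2$ is at most $Nr^{2-4/q}$. So \eqref{H}
holds, and \eqref{use} is available. For $z=(x,t)$ with $t<t_1$,
\[
\norm{u_3}_{L^{p,q}(Q_{z,r})}\le K\Big(\frac{r^2}{t_1-t}\Big)^{1/q}.
\]
Fix a small $\tau_0>0$ and define $r$ by
$K^qr^{2-q(\delta+2n\beta)}=\min\{t_1-t,\tau_0\}$. Then $r^2\le t_1-t$, and
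\eqref{use} gives
\[
|u|\le N(t_1-t)^{-\frac{1+2n\beta}{2-q(\delta+2n\beta)}}
\qquad\text{a.e.\ in }Q_{z,r/8}.
\]
If $N_2$ is large, the fraction in the exponent lies in $(0,1/2+\alpha]$. This
proves (iv).

All conditions on the constants are met if we take
$N_0=\max\{9/c,\,N_2/\sqrt c\}$ and then decrease $\delta_0$ so that
$N_0\sqrt{\delta_0}<1$. These choices are locally uniform in $p$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{COR}}]
Let $\gamma>N_0\delta^2$. By Theorem \ref{TH1} (ii), each $z\in\mathcal S$ has
arbitrarily small radii $r$ with
$\norm{u_3}_{L^{p,q}(Q_{z,r})}\ge r^{\delta+\gamma}$. By Vitali's lemma there
are disjoint parabolic balls with such centers $z_i$ and radii $r_i$, as small
as we wish, whose fivefold enlargements cover $\mathcal S$. The cylinders
$Q_{z_i,r_i}$ are disjoint. So \eqref{add} bounds
$\sum_ir_i^{m(\delta+\gamma)}$ independently of the cover, and
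$\dim\mathcal S\le m(\delta+\gamma)$. Letting $\gamma$ decrease to
$N_0\delta^2$ proves (i). For $p=q=s$ we have $m\delta=5-s$.

By Theorem \ref{TH1} (iii) with $\alpha=1$, $u\otimes u\in L^2_{\rm loc}$.
Mollify \eqref{nse} in $x$, and multiply by $2\phi$ times the mollified
velocity. Every term converges, because locally $u\otimes u,\nb u\in L^2$,
$u\in L^3$ and $\pi\in L^{3/2}$. The limit is \eqref{lei} with equality.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BW} T. Barker and W. Wang, Estimates of the singular set for the
Navier--Stokes equations with supercritical assumptions on the pressure,
arXiv:2111.15444.

\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic
equations involving measure data, J. Funct. Anal. 87 (1989).

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of
suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math.
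35 (1982).

\bibitem{CT} C. Cao and E. S. Titi, Regularity criteria for the
three-dimensional Navier--Stokes equations, Indiana Univ. Math. J. 57 (2008).

\bibitem{Ch} D. Chae, Liouville type of theorems with weights for the
Navier--Stokes equations and the Euler equations, arXiv:0811.4647.

\bibitem{CW} D. Chae and J. Wolf, On the Serrin-type condition on one velocity
component for the Navier--Stokes equations, Arch. Ration. Mech. Anal. 240
(2021).

\bibitem{CZ} J.-Y. Chemin and P. Zhang, On the critical one component
regularity for 3-D Navier--Stokes system, Ann. Sci. \'Ec. Norm. Sup\'er. 49
(2016).

\bibitem{Co} P. Constantin, Navier--Stokes equations and area of interfaces,
Comm. Math. Phys. 129 (1990).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, Invent. Math. 98 (1989).

\bibitem{GKT06} S. Gustafson, K. Kang and T.-P. Tsai, Regularity criteria for
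suitable weak solutions of the Navier--Stokes equations near the boundary,
J. Differential Equations 226 (2006).

\bibitem{GKT07} S. Gustafson, K. Kang and T.-P. Tsai, Interior regularity
criteria for suitable weak solutions of the Navier--Stokes equations, Comm.
Math. Phys. 273 (2007).

\bibitem{KN} K. Kang and D. D. Nguyen, Local regularity criteria in terms of
one velocity component for the Navier--Stokes equations, J. Math. Fluid Mech.
25 (2023).

\bibitem{KRZ} I. Kukavica, W. Rusin and M. Ziane, An anisotropic partial
regularity criterion for the Navier--Stokes equations, J. Math. Fluid Mech. 19
(2017).

\bibitem{KZ} I. Kukavica and M. Ziane, One component regularity for the
Navier--Stokes equations, Nonlinearity 19 (2006).

\bibitem{LR24} Z. Lei and X. Ren, Quantitative partial regularity of the
Navier--Stokes equations and applications, Adv. Math. 445 (2024).

\bibitem{LR26} Z. Lei and X. Ren, A simplified proof of finite-time blowup of
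Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Le} P. G. Lemari\'e-Rieusset, {\it The Navier--Stokes Problem in the
21st Century}, CRC Press, 2016.

\bibitem{Li} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol.~1},
Oxford University Press, 1996.

\bibitem{NP} J. Neustupa and P. Penel, Regularity of a suitable weak solution
to the Navier--Stokes equations as a consequence of regularity of one velocity
component, in {\it Applied Nonlinear Analysis}, Kluwer/Plenum, 1999.

\bibitem{OA} OpenAI, Finite time blowup for Navier--Stokes, manuscript,
September 2026.

\bibitem{SS} G. Seregin and V. \v Sver\'ak, Navier--Stokes equations with lower
bounds on the pressure, Arch. Ration. Mech. Anal. 163 (2002).

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, Scaling invariant Serrin criterion
via one velocity component for the Navier--Stokes equations, arXiv:2005.11906.

\bibitem{WW} Y. Wang and G. Wu, Fractal dimension of potential singular points
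set in the Navier--Stokes equations under supercritical regularity,
arXiv:2208.07046.

\bibitem{Yu} R. Yu, Finite-scale one-component regularity via harmonic pressure
for the 3D Navier--Stokes equations, arXiv:2606.08352.

\bibitem{ZP} Y. Zhou and M. Pokorn\'y, On the regularity of the solutions of
the Navier--Stokes equations via one velocity component, Nonlinearity 23
(2010).
\end{thebibliography}

\end{document}
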